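# A short proof of fractional differentiability for Stokes systems with Orlicz growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cianchi, Giannetti, Passarelli di Napoli and Scheven proved Besov regularity of the symmetric gradient and of the pressure for Stokes systems with Orlicz growth, fractionally differentiable coefficients and a force in an Orlicz space. We give a short proof of their theorem, including its estimates. The proof works directly on the weak solution, with one fixed cut-off function. It uses no Orlicz–Sobolev embedding, no approximating problems and no earlier nonlinear regularity theorem. It also weakens the hypothesis on the force and improves the pressure estimate.

## 1. Introduction

### Setting

Let $\Omega\subset\mathbb R^n$ be open, $n\ge2$, and let $\mathcal Eu$ be the symmetric part of $\nabla u$. We consider
$$-\operatorname{div}a(x,\mathcal Eu)+\nabla\pi=f,\qquad \operatorname{div}u=0. \tag{1.1}$$
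Let $\phi\in C^2(0,\infty)$ be a Young function, positive on $(0,\infty)$, whose indices
$$i_\phi=1+\inf_{t>0}\frac{t\phi''(t)}{\phi'(t)},\qquad s_\phi=1+\sup_{t>0}\frac{t\phi''(t)}{\phi'(t)}$$
satisfy $1<i_\phi\le s_\phi<\infty$. Write $\tilde\phi$ for its Young conjugate. Put $V(P)=(\phi'(|P|)/|P|)^{1/2}P$ and $V(0)=0$.

The Carathéodory function $a:\Omega\times\mathbb R^{n\times n}_{\rm sym}\to\mathbb R^{n\times n}_{\rm sym}$ satisfies, for all $P,Q$ and all $x,y$ outside a null set,
$$(a(x,P)-a(x,Q))\cdot(P-Q)\ge\nu\,\phi''(|P|+|Q|)\,|P-Q|^2, \tag{1.2}$$
$$|a(x,P)-a(x,Q)|\le L\,\phi''(|P|+|Q|)\,|P-Q|,\qquad |a(x,P)|\le L\,\phi'(|P|), \tag{1.3}$$
$$|a(x,P)-a(y,P)|\le(k(x)+k(y))\,|x-y|^\alpha\,\phi'(|P|). \tag{1.4}$$
Here $0<\nu\le L$, $0<\alpha\le1$, and $0\le k\in L^m_{\rm loc}(\Omega)$ with $n/\alpha<m\le\infty$.

A *local weak solution* is a pair $(u,\pi)\in W^{1,\phi}_{\rm loc}\times L^{\tilde\phi}_{\rm loc}$ with $\operatorname{div}u=0$ such that
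$$\int\big(a(x,\mathcal Eu)-\pi I\big)\cdot\nabla z=\int f\cdot z \tag{1.5}$$
for all compactly supported $z\in W^{1,\phi}(\Omega,\mathbb R^n)$.

For $h\in\mathbb R^n$ let $\tau_hv(x)=v(x+h)-v(x)$. For a Young function $\chi$ and $0<\beta\le1$ set
$$\|v\|_{B^{\beta,\chi,\infty}(B_R)}=\inf\Big\{\lambda>0:\ \sup_{0<|h|<R}\int_{B_R}\chi\Big(\frac{|\tau_hv|}{\lambda|h|^\beta}\Big)\le1\Big\}.$$
The space $B^{\beta,\chi,\infty}_{\rm loc}$ consists of those $v\in L^\chi_{\rm loc}$ for which this is finite whenever $B_{2R}\Subset\Omega$. If $\chi(t)=t^2$ we write $B^{\beta,2,\infty}$.

Given $\theta\in(0,1]$, put
$$\sigma=\min\{\alpha,\ \theta,\ \theta s_\phi'/2\},\qquad \varrho=\frac{\sigma}{\max\{1,\ i_\phi'/2\}},$$
where a prime on an exponent denotes the Hölder conjugate. The Sobolev conjugate of $\phi$ is $\phi_n=\phi\circ H_n^{-1}$, where
$$H_n(s)=\Big(\int_0^s\big(t/\phi(t)\big)^{\frac1{n-1}}dt\Big)^{\frac{n-1}n}$$
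and $\phi$ is modified near $0$, if necessary, to make the integral converge. For a Young function $\psi$, which may take the value $\infty$, we set $\psi^{-1}(t)=\sup\{s:\psi(s)\le t\}$.

### Known results

**Theorem A** (Cianchi, Giannetti, Passarelli di Napoli, Scheven [2, Theorem 4.1]). *Let $f\in L^\psi_{\rm loc}$, where the Young function $\psi$ satisfies*
$$\phi^{-1}(t)^\theta\,\phi_n^{-1}(t)^{1-\theta}\,\psi^{-1}(t)\le ct\qquad(t\ge1). \tag{1.6}$$
*Then every local weak solution has $V(\mathcal Eu)\in B^{\sigma,2,\infty}_{\rm loc}$ and $\pi\in B^{\varrho,\tilde\phi,\infty}_{\rm loc}$. Moreover, for $B_{2R}\Subset\Omega$ and $B_{3R}\Subset\Omega$ respectively,*
$$\|V(\mathcal Eu)\|_{B^{\sigma,2,\infty}(B_R)}\le c_1\Big(\int_{B_{2R}}\psi(|f|)\Big)^{\varkappa}+c_2\Big(\int_{B_{2R}}\phi(|\nabla u|)\Big)^{1/2}+c_3,$$
$$\|\pi\|_{B^{\varrho,\tilde\phi,\infty}(B_R)}\le c_1\Big(\int_{B_{2R}}\psi(|f|)\Big)^{\varkappa}+c_2\Big[\Big(\int_{B_{2R}}\phi(|\nabla u|)^\varsigma\Big)^{1/\varsigma}+\int_{B_{2R}}\tilde\phi(|\pi|)\Big]+c_3 .$$
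*The exponents $\varkappa,\varsigma$ depend on the structural data. The constants $c_1,c_2,c_3$ depend also on $R$, and $c_2$ also on $\|k\|_{L^m(B_{2R})}$.*

Earlier, Diening and Ettwein [3] proved Besov estimates for full-gradient systems with Orlicz growth and Hölder coefficients. Giannetti, Passarelli di Napoli and Scheven treated Stokes systems with Hölder coefficients and superquadratic power growth in [7]. They also treated Orlicz growth with $\theta=1$ and $m=\infty$; see the account in [2, §1]. Differentiability of integer order under other hypotheses is proved in [1] and [6].

To my knowledge, the proof in [2] is the only proof of Theorem A. Besides Korn's inequality and the solvability of the divergence equation, it uses:

- a new modular Orlicz–Sobolev inequality, proved by rearrangement and a new interpolation theorem;
- the Křepela–Růžička estimate [8] for differences of the gradient of the Bogovskiĭ operator;
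- an embedding for the coefficients, proved with sharp maximal functions and Riesz potentials;
- a Besov embedding and two iterations over radii;
- the earlier regularity theorem for $\theta=1$, $m=\infty$, which makes the absorbed terms finite;
- existence and strong convergence of solutions to regularized problems.

### What is new

We prove Theorem A without the items in this list. Set
$$p=\min\{2,i_\phi\},\qquad q=\max\{2,s_\phi\},\qquad \delta=\alpha-\frac nm>0,\qquad \kappa=1+\frac{(1-\theta)p'}n .$$
Then
$$2\sigma=\min\{2\alpha,\theta q'\},\qquad \varrho p'=2\sigma,\qquad \varrho\le\sigma\le\theta\le 1. \tag{1.7}$$

**Theorem 1.** *Assume (1.2)–(1.4). Let $f\in L^\psi_{\rm loc}$, where the Young function $\psi$ satisfies*
$$\phi^{-1}(t)\,\psi^{-1}(t)\le c_0\,t^{1+\frac{1-\theta}n}\qquad(t\ge1). \tag{1.8}$$
*Let $(u,\pi)$ be a local weak solution of (1.1), let $B_{2R}\Subset\Omega$ and $0<|h|<R$. Then*
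$$\begin{aligned}&\int_{B_R}\frac{|\tau_hV(\mathcal Eu)|^2}{|h|^{2\sigma}}+\int_{B_R}\tilde\phi\Big(\frac{|\tau_h\pi|}{|h|^\varrho}\Big)\\&\qquad\le C\big(1+\|k\|_{L^m(B_{2R})}\big)^{2\sigma/\delta}\int_{B_{2R}}\phi(|\nabla u|)+C\Big(1+\int_{B_{2R}}\psi(|f|)\Big)^{\kappa},\end{aligned} \tag{1.9}$$
*with $C=C(n,p,q,\nu,L,\alpha,m,\theta,c_0,R)$. The same holds, with $\pi=0$, for local weak solutions of $-\operatorname{div}a(x,\mathcal Eu)=f$ without the divergence constraint.*

**Theorem 1 implies Theorem A.** The function $t/\phi(t)$ is non-increasing. Integrating only over $(s/2,s)$ therefore gives $H_n(s)\ge\frac12s\,\phi(s)^{-1/n}$ for large $s$. Thus $\phi_n^{-1}(t)\ge\frac12\phi^{-1}(t)\,t^{-1/n}$ for large $t$, and (1.6) implies (1.8).

Let $N$ be the right side of (1.9). The two seminorms in Theorem A are at most $N^{1/2}$ and, by convexity, $1+N$. This gives both estimates, with $\varkappa=\kappa$ and $\varsigma=1$, and $k$ enters only $c_2$. If $\int_{B_{2R}}\psi(|f|)=\infty$, the seminorms are still finite: replace $\psi$ by $\psi(\cdot/\lambda)$ with $\lambda$ large, which only changes $c_0$. ∎

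In the same way, the last sentence of Theorem 1 gives [2, Theorem 4.2].

Theorem 1 is somewhat stronger than Theorem A. The right side of (1.9) involves neither $\pi$ nor higher integrability of $\nabla u$. Also, (1.8) is strictly weaker than (1.6). For $\phi(t)=t^n$ it allows $\psi(t)=t^{n/(n-\theta)}$, with no logarithmic factor. For $\phi(t)=t^\beta$ with $\beta>n$, it allows $f\in L^1_{\rm loc}$ with $\theta=1-n/\beta$, whereas (1.6) fails for $\psi(t)=t$ and every $\theta>0$.

Three observations shorten the proof.

1. The force is controlled by Jensen's inequality for its averages over balls (Lemma 3).
2. If the pressure is kept in the equation, the same cut-off weight appears on both sides of every absorption. No correction of the test function and no iteration over radii is needed.
3. At step $h$, the coefficient term is controlled by differences with steps of length *at least* $|h|$ (Lemma 5). We can therefore absorb a truncated Besov seminorm, which is finite for every $L^2$ function.

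Keeping the pressure and testing with $\tau_{-h}(\eta^2\tau_hu)$ is the classical approach; see [5] and the introduction of [8]. From [2] we retain the use of Korn's inequality with an $h$-dependent scaling, the plan of absorbing the coefficient term, and the duality argument for the pressure.

## 2. Preliminaries

We may assume that the balls are centred at $0$ and that $R=1$. Indeed, pass to
$$u(Rx)/R,\quad \pi(Rx),\quad Rf(Rx),\quad a(Rx,P),\quad R^\alpha k(Rx),\quad \psi(t/R),$$
which replaces $c_0$ by $Rc_0$. Put $B=B_2$ and
$$U=\int_B\phi(|\nabla u|),\qquad M=1+\int_B\psi(|f|),\qquad \Lambda=U+M^\kappa,\qquad K=\|k\|_{L^m(B)}.$$
We may assume $M<\infty$. Constants, including those implied by $\lesssim$ and $\simeq$, depend only on $n,p,q,\nu,L,\alpha,m,\theta,c_0$. In particular they do not depend on $K$.

We write $g_B$ for the mean of $g$ over $B$, and $A_tg(x)$ for its mean over $B_t(x)$. Let $\mathcal W=W^{1,\phi}_0(B,\mathbb R^n)$, with functions extended by zero, and let
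$$\Phi(z)=\int\phi(|\nabla z|).$$

We use Young's inequality $st\le\phi(s)+\tilde\phi(t)$ and the following standard consequences of convexity and the index bounds:
$$t^2\phi''(t)\simeq t\phi'(t)\simeq\phi(t),\qquad |V(P)|^2\simeq\phi(|P|), \tag{2.1}$$
$$\phi(\lambda t)\le\max\{\lambda^p,\lambda^q\}\,\phi(t),\qquad \tilde\phi(\lambda t)\le\max\{1,\lambda^{p'}\}\,\tilde\phi(t), \tag{2.2}$$
$$\tilde\phi\big(\phi(t)/t\big)\le\phi(t),\qquad \phi\big(\tilde\phi(t)/t\big)\le\tilde\phi(t). \tag{2.3}$$
By (2.2), both $\phi$ and $\tilde\phi$ are subadditive up to a constant.

Jensen's inequality along segments gives
$$\int_{B_\rho}\phi\big(|\tau_hv|/|h|\big)\le\int_{B_{\rho+|h|}}\phi(|\nabla v|). \tag{2.4}$$
If $z\in\mathcal W$ and $|h|=4$, then $\tau_hz=-z$ on $B$. Hence $\int\phi(|z|)\lesssim\Phi(z)$, and so
$$\Phi(\zeta z)\le C(\zeta)\,\Phi(z)\qquad\text{for }z\in\mathcal W,\ \zeta\in C_c^\infty(B). \tag{2.5}$$

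We quote two classical linear results, in the modular form of [4, Theorems 6.10 and 6.6]. They hold whenever $\phi$ and $\tilde\phi$ are doubling, with constants depending only on $n$ and the doubling constants.

**(K)** *Korn's inequality.* For $z\in\mathcal W$ we have $\Phi(z)\lesssim\int\phi(|\mathcal Ez|)$.

**(D)** *Bogovskiĭ's theorem.* If $\xi\in L^\phi(B)$ and $\xi_B=0$, there is $z\in\mathcal W$ with $\operatorname{div}z=\xi$ and $\Phi(z)\lesssim\int_B\phi(|\xi|)$.

We use (D) only through the following form of Nečas's negative norm inequality.

**Lemma 2.** *Let $g\in L^{\tilde\phi}(B)$ and $N\ge0$. If $\int_B g\operatorname{div}z\lesssim N+\Phi(z)$ for all $z\in\mathcal W$, then $\int_B\tilde\phi(|g-g_B|)\lesssim N$.*

*Proof.* We may assume $g_B=0$. Let $J=\int_B\tilde\phi(|g|)<\infty$, and let $\xi=\tilde\phi(|g|)/g$, with $\xi=0$ where $g=0$. By (2.3) and Jensen's inequality, $\int_B\phi(|\xi-\xi_B|)\lesssim J$. Applying (D) to $\xi-\xi_B$ gives $z\in\mathcal W$ with $\int g\operatorname{div}z=J$ and $\Phi(z)\lesssim J$. For $0<\varepsilon\le1$, the hypothesis applied to $\varepsilon z$ yields $\varepsilon J\lesssim N+\varepsilon^pJ$. Since $p>1$, a small fixed $\varepsilon$ gives the claim. ∎

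## 3. The force

**Lemma 3.** *For $z\in\mathcal W$ and $0<|h|\le4$,*
$$\int_B|f|\,|\tau_hz|\lesssim|h|^\theta\big(M^\kappa+\Phi(z)\big).$$
*In particular, taking $|h|=4$, we have $\int_B|f||z|\lesssim M^\kappa+\Phi(z)$.*

The last bound also shows that (1.5) is meaningful under (1.8).

*Proof.* Set $f=0$ outside $B$. For $0<t\le8$ let $G=1+A_t\big(\psi(|f|)\big)$. Then
$$1\le G\lesssim Mt^{-n},\qquad \int_{B_{10}}G\lesssim M.$$
Jensen's inequality gives $\psi(A_t|f|)\le G$. Hence, by (1.8),
$$A_t|f|\le\psi^{-1}(G)\le c_0\,G^{\frac{1-\theta}n}\frac{G}{\phi^{-1}(G)}\lesssim t^{\theta-1}M^{\frac{1-\theta}n}\frac G{\phi^{-1}(G)} .$$
By (2.3), $\tilde\phi(G/\phi^{-1}(G))\le G$. Since $A_t|f|$ vanishes outside $B_{10}$, (2.2) gives
$$\int\tilde\phi\big(t^{1-\theta}A_t|f|\big)\lesssim M^{\frac{(1-\theta)p'}n}\int_{B_{10}}G\lesssim M^\kappa.$$
So, for every measurable $g\ge0$ on $\mathbb R^n$, Fubini's theorem and Young's inequality give
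$$\int|f|\,A_tg=\int g\,A_t|f|\lesssim t^{\theta-1}\Big(M^\kappa+\int\phi(g)\Big). \tag{3.1}$$

Let $r=|h|$. Integration along rays shows that, for a.e. $x$,
$$\frac1{|B_{2r}|}\int_{B_{2r}(x)}|z(y)-z(x)|\,dy\le\int_0^{2r}A_t|\nabla z|(x)\,dt .$$
Compare $z(x)$ and $z(x+h)$ with the mean of $z$ over $B_r(x)$. This ball lies in both $B_{2r}(x)$ and $B_{2r}(x+h)$, so
$$|\tau_hz|\le2^n\int_0^{2r}A_tg\,dt\quad\text{a.e.},\qquad\text{where }g=|\nabla z|+|\nabla z(\cdot+h)|.$$
Since $\int\phi(g)\lesssim\Phi(z)$, integrating (3.1) over $0<t<2r$ proves the lemma. ∎

## 4. The coefficients

For $0<r=|h|\le\frac14$ define
$$\omega_h(x)=\sup_{P\ne0}\frac{|a(x+h,P)-a(x,P)|}{\phi'(|P|)}\quad\text{for }x\in B_{3/2},$$
and set $\omega_h=0$ elsewhere. By continuity, the supremum may be taken over a countable dense set of matrices.

**Lemma 4.** *We have $\omega_h\le2L$ a.e., $\|\omega_h\|_m\le2Kr^\alpha$, and $\|\omega_h\|_\infty\lesssim Kr^\delta$.*

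*Proof.* The first two bounds follow from (1.3) and (1.4). The third is the usual Morrey–Campanato argument. Fix $P\neq0$ and let $b=a(\cdot,P)/\phi'(|P|)$. For $t\le\frac14$, Hölder's inequality gives $A_tk\lesssim Kt^{-n/m}$ on $B_{7/4}$. Averaging (1.4) over pairs of balls therefore gives
$$|A_tb-A_{t/2}b|\lesssim Kt^\delta\ \text{ on }B_{7/4},\qquad |\tau_hA_rb|\lesssim Kr^\delta\ \text{ on }B_{3/2}.$$
Summing the first bound over $t=2^{-j}r$, $j\ge0$, gives $|b-A_rb|\lesssim Kr^\delta$ a.e. in $B_{7/4}$. Hence $|\tau_hb|\lesssim Kr^\delta$ a.e. in $B_{3/2}$, uniformly in $P$. ∎

For a possibly matrix-valued $w\in L^2(\mathbb R^n)$ and $\varepsilon>0$, define the truncated seminorm
$$[w]_\varepsilon=\sup_{|y|\ge\varepsilon}\frac{\|\tau_yw\|_2}{|y|^\sigma}.$$
It is finite, being at most $2\varepsilon^{-\sigma}\|w\|_2$.

**Lemma 5.** *If $w\in L^2(\mathbb R^n)$ and $0<\varepsilon\le r=|h|\le\ell\le\frac14$, then*
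$$\|\omega_hw\|_2\lesssim K\ell^\delta\,r^\sigma\big([w]_\varepsilon+\ell^{-\sigma}\|w\|_2\big).$$

*Proof.* For $t\ge r$, consider the grid of cubes $t(j+[0,1)^n)$, $j\in\mathbb Z^n$. Let $w_t$ be equal on each cube $D$ of this grid to the mean of $w$ over $D$. The mean is the best constant approximation in $L^2(D)$, so
$$\int_D|w-w_t|^2\le t^{-n}\int_{D+2te_1}\int_D|w(x)-w(x')|^2\,dx\,dx'.$$
Here $y=x'-x$ lies in $2te_1+[-t,t]^n$, so $\varepsilon\le t\le|y|\lesssim t$. Summing over $D$ gives
$$\|w-w_t\|_2^2\le t^{-n}\int_{2te_1+[-t,t]^n}\|\tau_yw\|_2^2\,dy\lesssim t^{2\sigma}[w]_\varepsilon^2. \tag{4.1}$$

Suppose $g$ is constant on each cube of this grid. Since $m>2$, Hölder's inequality on each cube gives
$$\|\omega_hg\|_2\le t^{-n/m}\|\omega_h\|_m\|g\|_2\le2K\,r^\sigma t^{\delta-\sigma}\|g\|_2, \tag{4.2}$$
where we used $r^{\alpha-\sigma}\le t^{\alpha-\sigma}$.

Let $t_j=2^jr$, choose $J\ge0$ with $\ell/2<t_J\le\ell$, and write
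$$w=(w-w_r)+\sum_{j=0}^{J-1}(w_{t_j}-w_{t_{j+1}})+w_{t_J}.$$
Use $\|\omega_h\|_\infty\lesssim Kr^\delta$ for the first term. Use (4.2) for the others, with $t=t_j$ and $t=t_J$ respectively. By (4.1) and $\|w_{t_J}\|_2\le\|w\|_2$,
$$\|\omega_hw\|_2\lesssim Kr^\sigma\Big(r^\delta+\sum_{j<J}t_j^\delta\Big)[w]_\varepsilon+Kr^\sigma\ell^{\delta-\sigma}\|w\|_2 .$$
The expression in parentheses is $\lesssim\ell^\delta$, because $\delta>0$. ∎

## 5. Proof of Theorem 1

Fix $\eta\in C_c^\infty(B_{3/2})$ with $0\le\eta\le1$ and $\eta=1$ on $B_1$. Subtracting a constant from $\pi$ changes neither (1.5) nor $\tau_h\pi$, so we assume $\pi_B=0$. Put
$$S=a(\cdot,\mathcal Eu),\qquad T=S-\pi I,\qquad W=\mathbf 1_B\,V(\mathcal Eu).$$
By (1.3) and (2.1)–(2.3), $\int_B\tilde\phi(|S|)+\|W\|_2^2\lesssim U$.

Unless stated otherwise, $0<r=|h|\le\frac14$. For $x\in B_{3/2}$ write
$$P=\mathcal Eu(x+h),\qquad Q=\mathcal Eu(x),\qquad s=|P|+|Q|,\qquad d=\frac{|P-Q|}s\in[0,1],$$
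with $d=0$ if $s=0$. We shall estimate
$$X_h=\int\eta^2\phi(s)\,d^2,\qquad Y_h=\int\eta^2\phi(s)\,\omega_h^2 .$$
Since $\int_{B_{3/2}}\phi(s)\lesssim U$, we have $X_h+Y_h\lesssim U<\infty$.

### Step 0. Pointwise inequalities

Almost everywhere in $B_{3/2}$, and for all $\mu\ge0$,
$$|\tau_hW|^2\lesssim\phi(s)\,d^2, \tag{5.1}$$
$$\tau_hS\cdot(P-Q)\ge c\,\phi(s)\,d^2-C\,\phi(s)\,\omega_h^2, \tag{5.2}$$
$$\phi(\mu|P-Q|)\le\phi(s)\,(1+\mu^qd^2), \tag{5.3}$$
$$\tilde\phi(\mu|\tau_hS|)\lesssim\phi(s)\,\big(1+\mu^{p'}(d^2+\omega_h^2)\big). \tag{5.4}$$
All terms vanish if $s=0$, so let $s>0$.

If $d\ge\frac14$, then (5.1) follows from (2.1). If $d<\frac14$, every $Z$ on the segment $[P,Q]$ has $s/4\le|Z|\le s$. There $|DV(Z)|^2\lesssim\phi'(|Z|)/|Z|\simeq\phi(s)/s^2$, and (5.1) follows from the mean value inequality.

Next, split
$$\tau_hS=\big[a(x+h,P)-a(x+h,Q)\big]+\big[a(x+h,Q)-a(x,Q)\big].$$
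The second bracket has norm at most $\omega_h\phi'(s)$. So (1.2), (1.3) and (2.1) give
$$\tau_hS\cdot(P-Q)\ge\phi(s)\,(c\,d^2-C\,\omega_hd),\qquad |\tau_hS|\lesssim\frac{\phi(s)}s\,(d+\omega_h).$$
The first inequality implies (5.2). The second implies (5.4) by (2.2) and (2.3), because $p'\ge2$ and $d+\omega_h\le1+2L$.

Finally, (2.2) gives $\phi(\mu d\,s)\le(1+(\mu d)^q)\phi(s)$. Since $d^q\le d^2$, this proves (5.3).

### Step 1. Use of the equation

For $z\in\mathcal W$, equation (1.5), Young's inequality and Lemma 3 give
$$\int\pi\operatorname{div}z=\int S\cdot\nabla z-\int f\cdot z\lesssim\Lambda+\Phi(z).$$
By Lemma 2,
$$\int_B\tilde\phi(|\pi|)+\int_B\tilde\phi(|T|)\lesssim\Lambda. \tag{5.5}$$

Testing (1.5) with $\tau_{-h}(\eta z)$ gives
$$\int\tau_hT\cdot\nabla(\eta z)=\int f\cdot\tau_{-h}(\eta z),$$
and a change of variables gives
$$\int\tau_hT\cdot(z\otimes\nabla\eta)=r\int T\cdot\frac{\tau_{-h}(z\otimes\nabla\eta)}r .$$
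Estimate the first right side by Lemma 3. Estimate the second by Young's inequality, (5.5) and (2.4). Using (2.5) and $r\le r^\theta$, we obtain for all $z\in\mathcal W$
$$\Big|\int\tau_hT\cdot\nabla(\eta z)\Big|+\Big|\int\tau_hT\cdot(z\otimes\nabla\eta)\Big|\lesssim r^\theta\big(\Lambda+\Phi(z)\big). \tag{5.6}$$

### Step 2. The energy inequality

Let $\lambda\ge r$ and $z=\lambda^{-1}\eta\,\tau_hu\in\mathcal W$. On $B_{3/2}$,
$$|\mathcal Ez|\le\frac\eta\lambda\,|P-Q|+C\,\frac{|\tau_hu|}r .$$
Apply (K), then (5.3) with $\mu=\eta/\lambda$, and (2.4). Since $\eta^q\le\eta^2$, we get
$$\Phi(z)\lesssim U+\lambda^{-q}X_h. \tag{5.7}$$

We have $\tau_h\pi\,\operatorname{div}\tau_hu=0$. This is the only use of the divergence constraint, and it also holds in the unconstrained case $\pi=0$. As $S$ is symmetric,
$$\int\eta^2\,\tau_hS\cdot(P-Q)=\int\eta^2\,\tau_hT\cdot\nabla\tau_hu=\lambda\int\tau_hT\cdot\big(\nabla(\eta z)-2z\otimes\nabla\eta\big).$$
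By (5.2), (5.6) and (5.7), there is a constant $C_0\ge1$, independent of $\lambda$, such that
$$X_h\le C_0\big(Y_h+\lambda r^\theta\Lambda+\lambda^{1-q}r^\theta X_h\big).$$
Choose $\lambda=(2C_0r^\theta)^{1/(q-1)}$. This is at least $r$, because $\theta/(q-1)\le1$. The last term on the right becomes $X_h/2$, and $\lambda r^\theta\simeq r^{\theta q'}\le r^{2\sigma}$ by (1.7). Therefore
$$X_h\lesssim Y_h+r^{2\sigma}\Lambda. \tag{5.8}$$

### Step 3. Absorbing the coefficient term

Let $w=\eta W\in L^2(\mathbb R^n)$. Since $\tau_hw=\eta\,\tau_hW+W(\cdot+h)\,\tau_h\eta$, (5.1) gives
$$\|\tau_hw\|_2^2\lesssim X_h+r^2U. \tag{5.9}$$
By (2.1),
$$\eta\sqrt{\phi(s)}\lesssim|w|+|w(\cdot+h)|+r\,|W(\cdot+h)|.$$
As $\omega_h\le2L$, it follows that
$$Y_h\lesssim\|\omega_hw\|_2^2+\|\omega_h\,w(\cdot+h)\|_2^2+r^2U. \tag{5.10}$$

Let $\gamma\in(0,1]$, to be fixed shortly, and put
$$\ell=\frac14\Big(\frac\gamma{1+K}\Big)^{1/\delta},\qquad N=\ell^{-2\sigma}U+M^\kappa .$$
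Then $K\ell^\delta\le\gamma$ and $\Lambda\le N$. For $0<\varepsilon\le r\le\frac14$ we claim that
$$r^{-2\sigma}(X_h+Y_h)\lesssim\gamma^2[w]_\varepsilon^2+N, \tag{5.11}$$
with a constant independent of $\gamma$ and $\varepsilon$. By (5.8) it suffices to bound $Y_h$. If $r>\ell$, use $Y_h\lesssim U$. If $r\le\ell$, use (5.10) and apply Lemma 5 to $w$ and to $w(\cdot+h)$. These two functions have the same $L^2$ norm and the same truncated seminorm.

Now insert (5.11) in (5.9) and take the supremum over $|h|\ge\varepsilon$. Steps with $|h|>\frac14$ contribute at most $CU$. We obtain
$$[w]_\varepsilon^2\le C_1\big(\gamma^2[w]_\varepsilon^2+N\big),$$
with $C_1\ge1$ independent of $\gamma$ and $\varepsilon$. Fix $\gamma=(2C_1)^{-1/2}$. Since $[w]_\varepsilon$ is finite, $[w]_\varepsilon^2\le2C_1N$ for every $\varepsilon\in(0,\frac14]$. Hence (5.11) with $\varepsilon=r$ gives
$$X_h+Y_h\lesssim r^{2\sigma}N,\qquad\text{where now}\quad N\simeq(1+K)^{2\sigma/\delta}U+M^\kappa. \tag{5.12}$$
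By (5.1), this bounds the first term of (1.9) for $|h|\le\frac14$.

### Step 4. The pressure

Let $g=r^{-\varrho}\eta\,\tau_h\pi\in L^{\tilde\phi}(B)$. For $z\in\mathcal W$, the identity $\pi I=S-T$ gives
$$\int g\operatorname{div}z=\int r^{-\varrho}\eta\,\tau_hS\cdot\nabla z-r^{-\varrho}\int\tau_hT\cdot\big(\nabla(\eta z)-z\otimes\nabla\eta\big).$$
Apply (5.4) with $\mu=r^{-\varrho}\eta$. By (1.7), $\mu^{p'}\le r^{-2\sigma}\eta^2$. So (5.12) gives
$$\int\tilde\phi\big(r^{-\varrho}\eta\,|\tau_hS|\big)\lesssim U+r^{-2\sigma}(X_h+Y_h)\lesssim N .$$
Young's inequality, (5.6) and $\varrho\le\theta$ now show that $\int g\operatorname{div}z\lesssim N+\Phi(z)$. By Lemma 2,
$$\int_B\tilde\phi(|g-g_B|)\lesssim N.$$
The mean of $g$ satisfies
$$|g_B|=\frac{r^{-\varrho}}{|B|}\Big|\int_B\pi\,\tau_{-h}\eta\Big|\lesssim\frac1{|B|}\int_B|\pi| .$$
Hence $\tilde\phi(|g_B|)\lesssim\Lambda\le N$, by Jensen's inequality and (5.5). Therefore $\int_B\tilde\phi(|g|)\lesssim N$. Since $\eta=1$ on $B_1$, this bounds the second term of (1.9) for $|h|\le\frac14$.

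Finally, let $\frac14<|h|<1$. Then $B_1+h\subset B$, so by (5.5) the left side of (1.9) is at most
$$C\|W\|_2^2+C\int_B\tilde\phi(|\pi|)\lesssim\Lambda\le N.$$
This completes the proof of Theorem 1. ∎
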